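\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{pro}[defi]{Proposition}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathfrak{A}_{L/K}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\tK}{\widetilde{K}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tp}{top}

\title{Free rings of integers and scaffolds in\\ degree $p^n$ extensions of local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scaffolds give criteria for the ring of integers of a totally ramified degree $p^n$ extension $L/K$ of local fields to be free over its associated order, but most extensions have no scaffold. We prove that freeness itself forces one to exist. Suppose that $p\geq29$ and that $L/K$ is abelian and, in characteristic zero, not too close to maximal ramification. Let $a$ be the residue mod $p^n$ of the largest ramification jump. If $\OO_L$ is free over its associated order, then $L/K$ has a scaffold, unless $a=p^r-1$ with $n/2\leq r<n$. In characteristic $p$, each of these residues is a true exception. The theorem also holds for a class of Hopf-Galois extensions that contains the non-normal extensions of degree $p$. For most residues $a$, we deduce a necessary and sufficient condition for freeness in every degree $p^n$.
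\end{abstract}

\noindent\textbf{\textit{MSC---}} 11S15, 11R33, 16T05

\section{Introduction}

Let $K$ be a complete discretely valued field whose residue field $\kappa$ is perfect of odd characteristic $p$, for instance a $p$-adic field. Put $e=v_K(p)$, so that $e=\infty$ if $K$ has characteristic $p$. Let $L/K$ be a finite extension with a Hopf-Galois structure $H$, such as the group algebra of a Galois extension. The associated order of $\OO_L$ is
$$\A=\{h\in H\mid h\OO_L\subseteq\OO_L\}.$$
The local Leopoldt problem asks for which extensions $\OO_L$ is $\A$-free. Its central case is that of a totally ramified extension of degree $q=p^n$.

We call such an extension \textbf{admissible} if there is a finite tame Galois extension $\tK/K$, with group $\Gamma$, such that $L\tK/\tK$ is abelian and all composition factors of the $\Gamma$-module $N=\mathrm{Gal}(L\tK/\tK)$ have order $p$. We then take $H=\tK[N]^{\Gamma}$. Abelian extensions are admissible, with $H=K[N]$. So is every separable totally ramified extension of degree $p$, with its unique Hopf-Galois structure.

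The ramification jumps $\ell_1\leq\dots\leq\ell_n$ of $L/K$ are the lower jumps of $L\tK/\tK$, counted with multiplicity and divided by $e(\tK/K)$. They are $p$-adic integers, and we let $0\leq a<q$ be the residue of $\ell_n$ mod $q$. One always has $\ell_i\leq p^ie/(p-1)$. We shall assume that
\begin{equation}\label{eq:hyp}
\ell_i\leq p^i\Big(\frac{e}{p-1}-4\Big),\qquad1\leq i\leq n.
\end{equation}
This is no restriction in characteristic $p$. It implies that $p\nmid a$ \cite[III (2.3)]{FV}.

In degree $p$ the problem is solved. Away from maximal ramification, the answer is as follows.

\begin{thm}[Bertrandias and Ferton \cite{BF}, Gil-Mu\~noz \cite{G1}]
Let $L/K$ be a ramified degree $p$ extension of $p$-adic fields with $\ell_1<\frac{pe}{p-1}-1$. Then $\OO_L$ is $\A$-free if and only if $a\mid p-1$.
\end{thm}

Gil-Mu\~noz \cite{G2} has since treated all fractional ideals in degree $p$. His work starts from the fact that every such extension that is not maximally ramified has a scaffold. In degree $p^n$, a scaffold consists of $n$ elements of $H$ that act on a suitable basis of $L$ like partial derivatives, up to a given precision \cite[\S2]{BCE}.

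For an integer $V$, let $0\leq\lambda(V)<q$ be the residue of $-V/a$ mod $q$. Write $s\preceq t$ if each base $p$ digit of $s$ is at most the corresponding digit of $t$. Consider the condition
\begin{equation}\label{eq:N}\tag{N}
\text{there are no integers $0\leq V<V'\leq a$ with $\lambda(V')\preceq\lambda(V)$.}
\end{equation}
This is the condition $w=d$ of \cite{BCE} for the ideal $\OO_L$. For $n=1$ it says that $a\mid p-1$.

\begin{thm}[Byott, Childs and Elder \cite{BCE}, Theorem 3.1]\label{thm:bce}
Suppose that $L/K$ has a scaffold of precision $\cc$ with all shift parameters equal to $a$. If $\cc\geq a$ and \eqref{eq:N} holds, then $\OO_L$ is $\A$-free. If $\cc\geq q+a$, then \eqref{eq:N} is also necessary.
\end{thm}

For $n\geq2$ most extensions have no scaffold, so one needs to know whether those can have a free ring of integers. The closest earlier work is due to Bondarko and concerns Galois extensions. He settled the abelian case with $a=q-1$ in \cite{Bo1}. In \cite{Bo2} he introduced semistable extensions (see Definition \ref{def:ss}) and described the abelian ones by the Kummer theory of one-dimensional formal groups. Keating \cite{Ke} showed that an extension is semistable exactly when it has a Galois scaffold. In \cite{Bo3}, Bondarko proved under additional assumptions that an abelian extension with a free ideal is semistable, and gave a counterexample when the assumptions fail; see also the summary in \cite[\S1]{BCE}.

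Our main result answers the question for the ring of integers, for every $n$ and every $a$. Call $a$ \textbf{exceptional} if $a=p^r-1$ with $n/2\leq r<n$.

\begin{thm}\label{thm:main}
Let $p\geq29$, and let $L/K$ be an admissible extension of degree $p^n$ satisfying \eqref{eq:hyp}. Suppose that $\OO_L$ is $\A$-free. Then:
\begin{enumerate}[label=\arabic*)]
\item Condition \eqref{eq:N} holds.
\item If $a$ is not exceptional, then $L/K$ is semistable. In particular, it has a scaffold.
\end{enumerate}
\end{thm}

The list of exceptions cannot be shortened.

\begin{thm}\label{thm:examples}
Let $n/2\leq r<n$ and $K=\overline{\mathbb{F}}_p((\pi))$. There is a totally ramified elementary abelian extension $L/K$ of degree $p^n$, with $a=p^r-1$, that is not semistable and for which $\OO_L$ is $\A$-free.
\end{thm}

Write $a=\sum_{j<n}a_jp^j$ in base $p$. Call $a$ \textbf{periodic} if there is $1\leq i<n$ with $a_{j+i}=a_j$ for all $0\leq j<n-i$.

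\begin{thm}\label{thm:criterion}
Let $p\geq29$, and let $L/K$ be an admissible extension of degree $p^n$ satisfying \eqref{eq:hyp}. Suppose that $a$ is neither exceptional nor periodic, as is the case whenever $a<p^{n/2}-1$. Then $\OO_L$ is $\A$-free if and only if $L/K$ is semistable and \eqref{eq:N} holds.
\end{thm}

The bound $p\geq29$ comes from the estimates in Section \ref{sec:defect} and has not been optimized. We do not treat non-commutative $H$, or jumps that violate \eqref{eq:hyp}. For periodic $a$, we add nothing to the sufficient condition of Theorem \ref{thm:bce}.

\subsection*{Structure of the paper}

Section \ref{sec:prelim} sets up a tower of intermediate fields and recalls Bondarko's embedding of $H$ in $L\otimes_KL$. In Section \ref{sec:antipode} we show that freeness makes many ideals of the intermediate fields stable under the antipode of $H$. This symmetry is the main new tool. In Section \ref{sec:first} we take the first field of the tower that is not semistable. Its failure is measured by an integer $\delta\geq1$ and by a cocycle, which has one of three explicit forms. Section \ref{sec:defect} proves that $\delta=1$. Theorems \ref{thm:main} and \ref{thm:examples} are proved in Section \ref{sec:exceptional}, and Theorem \ref{thm:criterion} in Section \ref{sec:suff}.

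\section{Preliminaries}\label{sec:prelim}

Throughout, $L/K$ is admissible and satisfies \eqref{eq:hyp}. We write $[s]_m$ for the least non-negative residue of $s$ mod $m$, and $S$ for the antipode.

\subsection{The tower of intermediate fields}

Refine the ramification filtration of $N$ to a chain $N=N_0\supset\dots\supset N_n=1$ of $\Gamma$-stable subgroups with quotients of order $p$. Let $L_i\subseteq L$ be the subfield fixed by $N_i$, and put $H_i=\tK[N/N_i]^\Gamma$. Let $v_i$ be the normalized valuation of $L_i$, extended to $L_i\tK$.

A generator $\sigma$ of $N_{i-1}/N_i$ satisfies $v_i((\sigma-1)w)\geq v_i(w)+\ell_i$, with equality if $w\in L_i$ and $p\nmid v_i(w)$. The Hasse--Arf theorem gives $\ell_i\equiv a\pmod{p^i}$. Hypothesis \eqref{eq:hyp} reads
$$\cc_i:=p^ie-(p-1)\ell_i\geq4(p-1)p^i.$$

\begin{lem}\label{lem:DT}
For $1\leq i\leq n$ there are $D=D_i$ and $T=T_i$ in $H_i$, with $T\in K^\times\Tr_{L_i/L_{i-1}}$, such that:
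\begin{enumerate}[label=\arabic*)]
\item $S(D)=-D$, $DL_{i-1}=0$, and $v_i(Dw)\geq v_i(w)+a$, with equality if $p\nmid v_i(w)$.
\item $T=D^{p-1}+\alpha$, where $\alpha\in K$ and $v_i(\alpha)=(p-1)a+\cc_i$.
\item Every $w'\in L_{i-1}$ equals $Tw$ for some $w\in L_i$ with $v_i(w)=v_i(w')-(p-1)a$.
\item There is $x\in L_i$ with $v_i(x)=-a$, $v_i(Dx-1)\geq\cc_i$, and $v_i(Tx^j)\geq(p-1-j)a+\cc_i$ for $0\leq j\leq p-2$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the generator of Tate and Oort \cite{TO}. Let $\chi$ be the Teichm\"uller character and put $D_0=-\sum_{j=1}^{p-1}\chi(j)^{-1}\sigma^j$. This is $\sigma-1$ times a unit of $\mathbb{Z}_p[\sigma]$, and $S(D_0)=-D_0$. The power $D_0^{p-1}$ has augmentation $0$ and is fixed by $\mathrm{Aut}\langle\sigma\rangle$. Hence it equals $\varepsilon(\sum_j\sigma^j-p)$, and reduction mod $p$ shows that $\varepsilon\in\mathbb{Z}_p^\times$.

The group $\Gamma$ acts on $D_0$ through a character of order dividing $p-1$. By Hilbert's Theorem 90 there is $y\in\tK^\times$ with $D=D_0/y\in H_i$ and $y^{p-1}\in K$. Applying $D$ to a uniformizer shows that $\ell_i-v_i(y)$ is an integer. It is congruent to $a$ mod $p^i$, so we can scale $y$ to make it equal to $a$. This gives 1) and 2), with $\alpha=\varepsilon p/y^{p-1}$.

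If $v_i(w)\equiv a\pmod p$, then 1) and 2) give $v_i(Tw)=v_i(w)+(p-1)a$. As $T$ is $L_{i-1}$-linear, 3) follows.

Take $w$ as in 3) with $Tw=1$, and put $x=D^{p-2}w$. Then $v_i(x)=-a$ and $Dx=1-\alpha w$. So $(\sigma-1)x=y'(1+w'')$, where $y'\in\tK$, $v_i(y'/x)=\ell_i>0$ and $v_i(w'')\geq\cc_i$. From $T((\sigma x)^{j+1}-x^{j+1})=0$ we get
$$v_i\Big(\sum_{s=0}^{j}\binom{j+1}{s}y'^{\,j-s}Tx^s\Big)\geq(p-1-j)a+\cc_i.$$
Induction on $j$ completes the proof of 4).
\end{proof}

We have $L_i=L_{i-1}\oplus L_i^+$, where $L_i^+=\bigoplus_{j=1}^{p-1}L_{i-1}x^j$. On $L_i^+$ the operator $D$ raises every valuation by exactly $a$.

Fix $\theta=\theta_n\in L$ of valuation $a$, and put $\theta_{i-1}=T_i\theta_i$. Then $v_i(\theta_i)=a$ for all $i$. The normalized trace $\tr=\Tr_{L_i/K}/\Tr_{L_i/K}(\theta_i)$ satisfies
\begin{equation}\label{eq:trace}
\tr\theta_i=1,\qquad v_i(\tr w)\geq v_i(w)-a.
\end{equation}

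\subsection{Kernels and leading forms}

The following description is due to Bondarko \cite{Bo1,Bo2}; see also \cite[\S2.2]{BLP}. The element $f=\sum w_j\otimes w_j'$ of $L_i\otimes_KL_i$ is the \textbf{kernel} of the operator $w\mapsto\sum w_j\tr(w_j'w)$. Let $F_i$ be the set of kernels of elements of $H_i$.

If we view $f$ as the function $\eta\mapsto\sum w_j\eta(w_j')$ on $N/N_i$, its operator is a fixed multiple of $\sum_\eta f(\eta)\eta$. So $F_i$ consists of the $f$ with values in $\tK$. It is therefore a subalgebra of $L_i\otimes L_i$, and it contains $F_{i-1}$. The adjoint of $h\in H_i$ for the trace form is $S(h)$, so the antipode corresponds to exchanging the two factors. If $f$ is the kernel of $h$, we put $\iota(f)=h\theta_i$.

We give tensor powers of $L_i$ the tensor product filtration, and again write $v_i$ for its order function. Subscripts indicate tensor factors, as in $w_1=w\otimes1$ or $f_{23}=1\otimes f$. The graded ring $\gr L_i$ is free of rank $p^i$ over $R_0=\gr K$, and its non-zero homogeneous elements are units. By \eqref{eq:trace}, the trace induces a perfect pairing of degree $-a$ on $\gr L_i$. Hence, if $f$ is the kernel of $h$,
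\begin{equation}\label{eq:norm}
\min_{w\neq0}\big(v_i(hw)-v_i(w)\big)=v_i(f)-a.
\end{equation}
In particular $v_i(\iota f)\geq v_i(f)$.

\subsection{Semistable extensions}

\begin{defi}\label{def:ss}
For $i\geq1$, the extension $L_i/K$ is \textbf{semistable} if some $t\in F_i$ has leading form $\Xi=\xi_1-\xi_2$, where $\xi\in\gr L_i$ is non-zero and homogeneous of degree $-a$.
\end{defi}

For Galois extensions this agrees with Bondarko's definition \cite[\S3]{Ke}. In the semistable case the powers $\Xi^k$ with $0\leq k<p^i$ form an $R_0$-basis of $\gr F_i$, and $\Xi^{p^i}=0$. The graded form of $\iota$ sends $\xi_1^k\xi_2^l$ to $\xi^{k+l}$ if $p^i\mid l$, and to $0$ otherwise. So it sends $\Xi^k$ to $\xi^k$ and is injective on $\gr F_i$. We write $\partial_\xi^{(k)}$ for the operator $\xi^l\mapsto\binom lk\xi^{l-k}$. Its kernel is a unit of $R_0$ times $\Xi^{p^i-1-k}$.

\begin{pro}\label{pro:scaffold}
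If $L/K$ is semistable, it has a scaffold with all shift parameters equal to $a$. If moreover $\OO_L=\A\theta$, then \eqref{eq:N} holds.
\end{pro}
\begin{proof}
The powers $t^k$ with $k<q$ form an $L$-basis of $L\otimes L$. Define operators $\Psi^{(k)}$ on $L$ by
\begin{equation}\label{eq:Psi}
w_2=\sum_{k=0}^{q-1}(\Psi^{(k)}w)_1(-t)^k.
\end{equation}
Evaluating at $\eta\in N$ gives $\eta=\sum_k(-t(\eta))^k\Psi^{(k)}$. Inverting this system over $\tK$ shows that the $\Psi^{(k)}$ form a basis of $H$. Taking leading forms in \eqref{eq:Psi}, we see that $\Psi^{(k)}$ raises valuations by at least $ka$ and induces $\partial_\xi^{(k)}$. Also $\Psi^{(k)}1=0$ for $k\geq1$. Thus the $\Psi^{(p^j)}$ form a scaffold of precision $1$.

Suppose that $V,V'$ violate \eqref{eq:N}. Some $K$-multiple $h$ of $\Psi^{(\lambda(V'))}$ sends $\theta$ to an element of valuation $a-V'\geq0$, so $h\in\A$. By Lucas's theorem, $h$ sends elements of valuation $V$ to elements of valuation $V-V'<0$. This is a contradiction.
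\end{proof}

We also need the second cohomology of the Frobenius kernels of $\mathbb{G}_a$ \cite[I.4.27]{Ja}. Put $C(X,Y)=((X+Y)^p-X^p-Y^p)/p$.

\begin{pro}\label{pro:H2}
Let $E$ be a power of $p$. Every symmetric $2$-cocycle in $R_0[X,Y]/(X^E,Y^E)$ is the sum of a coboundary $f(X+Y)-f(X)-f(Y)$ and an $R_0$-linear combination of the $C(X,Y)^{p^j}$ with $p^{j+1}\leq E$.
\end{pro}

\section{The antipode and the intermediate fields}\label{sec:antipode}

From here until the end of the proof of Theorem \ref{thm:main}, we assume that $\OO_L$ is $\A$-free.

\begin{lem}\label{lem:generator}
We have $\OO_L=\A\theta$.
\end{lem}
\begin{proof}
We first show by induction on $i$ that an idempotent $\varepsilon\in H_i$ preserving an ideal $I$ of $L_i$ is $0$ or $1$. Its image in $H_{i-1}$ preserves $TI$. So, after replacing $\varepsilon$ by $1-\varepsilon$ if necessary, $\varepsilon L_{i-1}=0$. Suppose that $0\neq w\in\varepsilon L_i$, and let $w^+$ be its component in $L_i^+$. Then $w=\varepsilon w^+$, so $v_i(w)>v_i(w^+)-p^i$. Hence $v_i(Dw)<v_i(w)+a+p^i$. But $D^{p-1}=-\alpha$ on $\varepsilon L_i$, which gives $\cc_i<(p-1)p^i$. This is false, so $\varepsilon=0$.

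Thus the commutative order $\A$ is local, and $\OO_L\cong\A$ has a unique maximal submodule. That submodule is $\{w\in\OO_L\mid\tr w\in\mathfrak{p}_K\}$, which does not contain $\theta$.
\end{proof}

It follows that $L_i$ is free over $H_i$ on $\theta_i$. We transport the product and the antipode of $H_i$ to $L_i$ by
$$(h\theta_i)*w=hw,\qquad\Sigma(h\theta_i)=S(h)\theta_i.$$
Then $T(w*w')=Tw*Tw'$, $T\Sigma=\Sigma T$ and $D\Sigma=-\Sigma D$. Put $Q_i=p^{n-i}$ and
$$\Lambda_i(k)=\Big\{w\in L_i\ \Big|\ v_i(w)\geq a-\frac{(k+1)a}{Q_i}\Big\},\qquad0\leq k<Q_i.$$
Thus $\Lambda_n(0)=\OO_L$.

\begin{pro}\label{pro:descent}
Let $1\leq i\leq n$.
\begin{enumerate}[label=\arabic*)]
\item If $k$ and $k'$ add without carries in base $p$, then $\Lambda_i(k)*\Lambda_i(k')\subseteq\Lambda_i(k+k')$.
\item For $f\in F_i$ we have $v_i(f)\geq v_i(\iota f)-2(p^i-1)$.
\item We have $\Sigma\OO_L\subseteq\OO_L+L_{n-1}$. If $i<n$ and $p\nmid k+1$, then $\Sigma\Lambda_i(k)\subseteq\Lambda_i(k)$.
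\end{enumerate}
\end{pro}
\begin{proof}
First we deduce 2) from 1). The ideal $\Lambda_i(0)=\mathfrak{p}_{L_i}^s$ has $s\leq a$ and is closed under $*$. Scaling $w,w'$ by elements of $K$ so that their valuations lie in $[s,s+p^i)$, we obtain
\begin{equation}\label{eq:gross}
v_i(w*w')\geq v_i(w)+v_i(w')-a-2(p^i-1).
\end{equation}
With \eqref{eq:norm} this gives 2). Exchanging the factors of $f$ preserves $v_i(f)$, so 2) also gives $v_i(\Sigma w)\geq v_i(w)-2(p^i-1)$.

We prove 1) and 3) by descending induction. For $i=n$, statement 1) is Lemma \ref{lem:generator}. Let $h\in\A$. Its adjoint $S(h)$ preserves $\{w\mid\tr(w\OO_L)\subseteq\mathfrak{p}_K\}=\mathfrak{p}_L^{a+1}$. This ideal contains $D\theta$, which has valuation $2a$. Since $DS(h)\theta=S(h)D\theta$, we get
\begin{equation}\label{eq:top}
v_n(D\Sigma w)>a\qquad\text{for all }w\in\OO_L.
\end{equation}
So the component of $\Sigma w$ in $L_n^+$ is integral, which is the first part of 3).

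To pass from $i$ to $i-1$, put $\gamma_k=a-(k+1)a/Q_i$ and let $0\leq j\leq p-1$. The ideal $\Lambda_{i-1}(k+jQ_i)$ is defined by $v_i\geq\gamma_k+(p-1-j)a$. By Lemma \ref{lem:DT}, each of its elements is $Tw$ for some $w$ with $v_i(w)\geq\gamma_k-ja$. Conversely,
\begin{equation}\label{eq:down}
Tw''\in\Lambda_{i-1}(k+jQ_i)\quad\text{if}\quad v_i(D^{p-1}w'')\geq\gamma_k+(p-1-j)a\ \text{ and }\ v_i(w'')\geq\gamma_k-ja-\cc_i.
\end{equation}

For 1), take such lifts $w,w'$ for the pairs $(k,j)$ and $(k',j')$, where $j+j'\leq p-1$. Then $D^{j+j'}(w*w')=D^jw*D^{j'}w'$ lies in $\Lambda_i(k+k')$. Also $v_i(w*w')\geq\gamma_{k+k'}-(j+j')a-3p^i$ by \eqref{eq:gross}. So \eqref{eq:down} applies to $w*w'$.

For 3), apply \eqref{eq:down} to $\Sigma w$. The second inequality holds because $\cc_i\geq2p^i$. If $i<n$, the first holds because $D^j\Sigma w=\pm\Sigma D^jw\in\Lambda_i(k)$. If $i=n$, then $j\leq p-2$, and it follows from \eqref{eq:top} applied to $D^jw$.
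\end{proof}

\section{The first subextension that is not semistable}\label{sec:first}

In this section and the next, we suppose that some $L_i/K$ is not semistable, and we take the least such $i$. Write
$$M=L_i,\quad M'=L_{i-1},\quad E=[M':K],\quad Q=[L:M],\quad\mu=a/Q.$$
Thus $q=pEQ$. We drop the index $i$ from $v_i,\theta_i,\cc_i,F_i,\Lambda_i$, and put $F'=F_{i-1}$.

\subsection{A graded model}

Let $x\in M$ be as in Lemma \ref{lem:DT}, and put $t=\iota^{-1}(x)$. Since $H$ is commutative and $S(D)=-D$, we have $(D\otimes1)t=-(1\otimes D)t=\iota^{-1}(Dx)$. Moreover $\iota(1)=1$. By Proposition \ref{pro:descent} 2), both $D\otimes1$ and $1\otimes D$ send $t-x_1+x_2$ to elements of valuation at least $\cc-2(pE-1)$. Using $M=M'\oplus M^+$, we get
$$t=x_1-x_2+c+c',\qquad c\in M'\otimes M',\quad v(c')\geq\cc-2(pE-1)-a.$$
The same proposition gives $v(c)\geq-a-2(pE-1)$.

We may add any element of $F'$ to both $t$ and $c$. We cannot reach $v(c)>-a$ in this way, since $M/K$ is not semistable. In particular $M'\neq K$, so $M'/K$ is semistable. Make $v(c)$ as large as possible. As $p\mid v(c)$, we have
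$$v(c)=-a-\delta,\qquad1\leq\delta\leq2(pE-1),$$
and the leading form of $c$ is not in $\gr F'$. We call $\delta$ the \textbf{defect}.

Put $R=\gr M'=R_0[\xi]$ and $\gr F'=R_0[\Xi]$ as in Definition \ref{def:ss}. In the valuation $v$ of $M$, the element $\xi$ has degree $-pa$. Define a second filtration on $M$ by
$$\tv\Big(\sum_{j=0}^{p-1}w_jx^j\Big)=\min_j\big(v(w_j)-j(a+\delta)\big),\qquad w_j\in M'.$$
Then $v-(p-1)\delta\leq\tv\leq v$. Hence $\tv(x^j)>j\tv(x)$ for $j\geq p$. So $\tv$ is a ring filtration, with graded ring
$$\widehat M=R[x]/(x^p).$$
From now on $x,c,t,\theta$ also denote leading forms for $\tv$. Since $\cc\geq4(p-1)pE$, we have $\tv(c')\geq v(c')-2(p-1)\delta>v(c)$. Therefore
$$t=x_1-x_2+c\qquad\text{in }\widehat M\otimes_{R_0}\widehat M.$$
After multiplying $\theta$ by a unit of $\OO_K$, we have $\theta=\xi^{-1}x^{p-1}$ in $\widehat M$. By Lemma \ref{lem:DT} 4) and $\cc>(p-1)\delta$, the trace induces the $R_0$-linear form on $\widehat M$ that takes the coefficient of $\theta$ in the basis $\xi^kx^j$, $-E\leq k<0$, $0\leq j<p$.

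The elements $\Xi^kt^j$ with $k<E$ and $j<p$ are independent over $R_0$, so they form a basis of the graded algebra $\widehat F$ of $F$. The graded form of $\iota$ sends $\Xi^kt^j$ to $\xi^kx^j$ plus terms of lower degree in $x$. Hence $\iota$ is an isometry for $\tv$. It follows that $*$, $\Sigma$ and the composition of kernels all pass to the graded objects.

For $m\in\mathbb{Z}$, write $[-m/a]_{pE}=j+pk$ with $0\leq j<p$. Let $e_m\in\widehat M$ be an $R_0$-multiple of $\xi^kx^j$ whose original valuation $v$ is $m$. It is unique up to $\kappa^\times$, and the $e_m$ form a $\kappa$-basis of $\widehat M$. The graded module of $\Lambda(k)$, which we again call $\Lambda(k)$, is spanned by the $e_m$ with $m\geq a-(k+1)\mu$. Proposition \ref{pro:descent} gives, in $\widehat M$,
\begin{align}
\Lambda(k)*\Lambda(k')&\subseteq\Lambda(k+k')&&\text{if $k,k'$ add without carries,}\label{eq:R}\\
\Sigma\Lambda(k)&\subseteq\Lambda(k)+R&&\text{if $p\nmid k+1$.}\label{eq:S}
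\end{align}

\begin{lem}\label{lem:lucas}
If $[(m-a)/a]_{pE}\preceq[-m'/a]_{pE}$, then $e_{m+m'-a}$ occurs in $e_m*e_{m'}$ with non-zero coefficient.
\end{lem}
\begin{proof}
Write $[(m-a)/a]_{pE}=j+pk$. Then $\iota^{-1}(e_m)$ is a non-zero multiple of $\Xi^{E-1-k}t^{p-1-j}$ plus terms of lower degree in $t$. Its operator is a non-zero multiple of $\partial_\xi^{(k)}\partial_x^{(j)}$ plus terms that lower the degree in $x$ by more than $j$. Now apply Lucas's theorem.
\end{proof}

For $V\in\mathbb{Z}$, put $l=[\lambda(V)]_Q$ and $m(V)=(V+la)/Q$. Then $m(V)$ is an integer and
\begin{equation}\label{eq:digits}
\lambda(V)=l+Q\,[-m(V)/a]_{pE}.
\end{equation}
Note that $\Lambda(Q-1-l)$ is spanned by the $e_m$ with $m\geq l\mu$.

\begin{coro}\label{coro:N}
Condition \eqref{eq:N} holds.
\end{coro}
\begin{proof}
Suppose that $V,V'$ violate it. Put $l=[\lambda(V)]_Q$ and $l'=[\lambda(V')]_Q$, so that $l'\preceq l$. Then $e_{a-m(V')}\in\Lambda(l')$ and $e_{m(V)}\in\Lambda(Q-1-l)$. By Lemma \ref{lem:lucas}, their product involves $e_{m(V)-m(V')}$. But $m(V)-m(V')<(l-l')\mu$, contrary to \eqref{eq:R}.
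\end{proof}

\subsection{The three types}

Put $W(X,Y)=(X^p-Y^p-(X-Y)^p)/p$.

\begin{pro}\label{pro:types}
After adding an element of $R_0[\Xi]$ to $c$ and $t$, one of the following holds, with $\gamma$ a homogeneous unit of $R_0$.
\begin{enumerate}[label=\arabic*)]
\item (Witt type) $c=\gamma W(\xi_1^{E/p},\xi_2^{E/p})$. We then put $u=P=0$.
\item (Pure type) $c=\varphi_1-\varphi_2$ with $\varphi=\gamma\xi^{uE/p}$ and $2\leq u\leq p-1$. We then put $P=0$.
\item (Mixed type) $c=\varphi_1-\varphi_2$ with $\varphi=\gamma\xi^{(uE+P)/p}$, where $1\leq u\leq p-1$ and $P$ is a power of $p$ with $p\leq P\leq E/p$.
\end{enumerate}
In all cases,
\begin{equation}\label{eq:cong}
\delta\equiv a(uE+P-1)\pmod{pE}.
\end{equation}
\end{pro}
\begin{proof}
Put $g=c_{12}+c_{23}-c_{13}$, and let $\psi\colon R^{\otimes3}\to R\otimes R$ be the trace on the middle factor. We have $t_{12}=t_{13}+g-t_{23}$ and $t_{23}^p=c_{23}^p$. So the coefficient of $x_2^{p-1}$ in $t_{12}t_{23}^{p-1}$ is $t_{13}+g$, and likewise for $t_{12}^{p-1}t_{23}$. For $f,f'\in R_0[\Xi]$, the composite of the kernels $ft$ and $f't^{p-1}$ is therefore
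$$\psi(f_{12}f'_{23})\,t+\psi(f_{12}f'_{23}g).$$
It lies in $\widehat F$, and $\widehat F\cap(R\otimes R)=R_0[\Xi]$. Thus $\psi(f_{12}f'_{23}g)\in R_0[\Xi]$.

The map $\psi$ sends $R_0[\Xi_{12},\Xi_{23}]$ to $R_0[\Xi]$ and does not kill $\Xi_{12}^{E-1}\Xi_{23}^{E-1}$. So it kills no non-zero homogeneous ideal of that ring. Writing $g=\sum_{j<E}\xi_1^jg_j(\Xi_{12},\Xi_{23})$, we conclude that $g_j=0$ for $j\neq0$. Composition of kernels is commutative, so the same property of $\psi$ shows that $g_0$ is symmetric. By its definition, $g_0$ is a $2$-cocycle.

The element $W(\xi_1,\xi_2)$ gives rise in the same way to the cocycle $C$. By Proposition \ref{pro:H2}, we can subtract from $c$ an element of $R_0[\Xi]$ and multiples of the $W(\xi_1,\xi_2)^{p^j}$ so that the remainder $c''$ satisfies $c''_{12}=c''_{13}-c''_{23}$. Projecting the third factor onto $R_0$ gives $c''=\varphi_1-\varphi_2$ with $\varphi\in R$.

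By homogeneity, all terms have the same total degree $\tau$ mod $E$ in $\xi_1,\xi_2$. Take $1\leq\tau\leq E$. If $\tau$ is a power of $p$, then $\varphi_1-\varphi_2\in R_0[\Xi]$, and we may take $c=\gamma W(\xi_1,\xi_2)^{\tau/p}$. Otherwise no $W$ occurs, and we may take $c=\gamma(\xi_1^\tau-\xi_2^\tau)$.

Finally, $c^p=t^p$ lies in $\widehat F$, hence in $R_0[\Xi]$, on which $\iota$ is injective. In the first case this forces $\tau=E$, since $W(\xi_1,\xi_2)^\tau$ is non-zero and killed by $\iota$ when $\tau<E$. In the second case put $P=[p\tau]_E$. Either $P=0$, or $\xi_1^P-\xi_2^P=\Xi^P$ and $P$ is a power of $p$. This gives types 2) and 3). The congruence expresses $v(c)=-a-\delta$.
\end{proof}

\subsection{Layers}

Suppose that the type is pure or mixed, with $\varphi=\gamma\xi^\tau$. Put
$$y=x+\varphi,\qquad z=x/\varphi,\qquad Z=1+z=y/\varphi.$$
Then $t=y_1-y_2$. In the basis $\xi^ky^j$ ($0\leq k<E$, $0\leq j<p$), the operators with kernel in $\widehat F$ are the $R_0$-combinations of the $\partial_\xi^{(k)}D^j$. Here $D$ now denotes $\partial/\partial y$, and $\partial_\xi^{(k)}$ treats $y$ as a constant. The antipode multiplies $\partial_\xi^{(k)}D^j$ by $(-1)^{k+j}$.

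We call the homogeneous components of $\widehat M$ \textbf{layers}. A layer has the form $\rho\,\kappa[z]$, with $\rho\in R$ homogeneous. It has the two bases $\rho z^j$ and $\rho Z^j$, $0\leq j<p$, and $\rho z^j=e_{v(\rho)+j\delta}$ up to a scalar. So each $\Lambda(k)$ meets the layer in a subspace $\rho z^o\kappa[z]$ with $0\leq o\leq p$. By Vandermonde's determinant, a non-zero polynomial in $Z$ of degree less than $p$ with at most $o$ terms is not divisible by $(Z-1)^o$. Hence
\begin{equation}\label{eq:mds}
\rho z^o\kappa[z]\text{ projects bijectively onto any $p-o$ coordinates of the basis }\rho Z^j.
\end{equation}

Write $\theta=\rho_0z^{p-1}$, and put $\theta^\circ=\rho_0Z^{p-1}=\xi^{-1}y^{p-1}$. For $0\leq j<p$, let $b_j$ be the $R_0$-multiple of $\partial_\xi^{([-j\tau]_E)}D^j$ that sends $\theta^\circ$ to $\rho_0Z^{p-1-j}$. Put
$$U_l=\sum_{j}\binom jlb_j,\qquad U=U_0.$$
The binomial theorem gives $U_l\theta^\circ=\rho_0z^{p-1-l}$. In particular $U\theta^\circ=\theta$, and $U$ is unipotent. Let $\eta$ be the $R_0$-linear involution $\xi^ky^j\mapsto(-1)^{k+j}\xi^ky^j$. Since $\eta(h\theta^\circ)=S(h)\theta^\circ$, we have
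\begin{equation}\label{eq:Sigma}
\Sigma=U\eta U^{-1}.
\end{equation}

\section{The defect is one}\label{sec:defect}

In this section $p\geq29$. We prove the following.

\begin{pro}\label{pro:key}
We have $\delta=1$ and $a\equiv-1\pmod{pQ}$.
\end{pro}

Assume that this is false. We first observe that
\begin{equation}\label{eq:split}
\text{there are $k$ and $m$ with $p\nmid m$, $\ e_m\in\Lambda(k)\ $ and $\ e_{m-\delta}\notin\Lambda(k)$.}
\end{equation}
If $\delta\geq2$, take $m=1$ and $k=Q-1$. If $\delta=1$, then $a\equiv-1\pmod p$ by \eqref{eq:cong}, so $Q>1$ and $s=[-a]_{pQ}>1$. The least $l$ with $ls\geq Q$ satisfies $l<Q$ and $ls<pQ$. Take $k=Q-1-l$ and $m=\lceil l\mu\rceil$, which is congruent to $-\lfloor ls/Q\rfloor$ mod $p$.

Put $\Delta=\delta Q$. Call $V$ a \textbf{test value} if $0<V<\Delta$ and $p\nmid V$. Then $k=Q-1-[\lambda(V)]_Q$ satisfies $p\nmid k+1$, so \eqref{eq:S} applies to $\Lambda(k)$. This module contains $e_{m(V)}$ but not $e_{m(V)-\delta}$. Let $o(V)$ and $\tp(V)$ be the digits of $\lambda(V)$ at the places $Q$ and $q/p$. By \eqref{eq:digits}, $o(V)$ is the degree of $e_{m(V)}$ in $x$.

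\subsection{The Witt type}

Here $\delta\equiv-a\pmod{pE}$. If $\delta\leq\mu$, then $e_{a-\delta}\in\Lambda(0)$. For $m$ as in \eqref{eq:split}, Lemma \ref{lem:lucas} shows that $e_{a-\delta}*e_m$ involves $e_{m-\delta}$, contrary to \eqref{eq:R}. So $\delta>\mu$, that is, $\Delta>a$.

Let $0\leq k<E$ have the digit $\beta$ at the place $E/p$. We have $W(1,Y)\equiv\sum_{s=1}^{p-1}Y^s/s\pmod p$, so the coefficient of $Y^p$ in $(1-Y)^\beta W(1,Y)$ is the harmonic sum $\mathcal{H}_\beta=\sum_{s=1}^\beta1/s$. Hence $\iota(\Xi^kc)=\gamma'\mathcal{H}_\beta\xi^k$, where $\gamma'=\gamma\xi^E$, and
$$\iota(\Xi^kt^j)=\xi^kx^j+j\gamma'\mathcal{H}_\beta\,\xi^kx^{j-1}+\cdots.$$
Exchanging the factors multiplies $\Xi^kt^j$ by $(-1)^{k+j}$. Therefore, up to terms of lower degree in $x$,
$$\Sigma(\xi^kx^j)=(-1)^{k+j}\big(\xi^kx^j+2j\gamma'\mathcal{H}_\beta\,\xi^kx^{j-1}\big).$$
By \eqref{eq:S}, every test value $V$ with $o(V)\geq2$ has $\mathcal{H}_{\tp(V)}\equiv0\pmod p$. But $\mathcal{H}_1\equiv\mathcal{H}_{p-2}\equiv1$ and $\mathcal{H}_2\equiv\mathcal{H}_{p-3}\equiv3/2$. So it is enough to find a test value with $o(V)\geq2$ and $\tp(V)\in\{1,2,p-3,p-2\}$.

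Suppose that $a<p/2$. Then $\Delta\geq q-Qa>q-q/(2p)$. The numbers $V=a+jq/p$ with $0\leq j\leq p-2$ are test values with $o(V)=p-1$. Their top digits are distinct, so one of them is $1$ or $2$.

Suppose that $a>p/2$. For $0<j<a$, the number $V=[jq]_a$ has $\lambda(V)=\lfloor jq/a\rfloor$ and $\tp(V)=\lfloor jp/a\rfloor$. So at least $\lfloor2a/p\rfloor$ values $V\in(0,a)$ have top digit $1$ or $2$. Since $\lambda(a-V)=q-1-\lambda(V)$, for each of them either $V$ or $a-V$ has $o\geq2$ and a suitable top digit. The numbers so obtained are distinct, and only $\lfloor a/p\rfloor<\lfloor2a/p\rfloor$ of them can be divisible by $p$. One of them is the required test value.

\subsection{The mixed type}

We write $\{\cdot\}$ for the fractional part and $\|\cdot\|$ for the distance to the nearest integer.

\begin{lem}\label{lem:special}
If $V$ is a test value with $4\leq o(V)\leq p-3$, then $\{\lambda(V)/(EQ)\}\geq1-1/p$.
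\end{lem}
\begin{proof}
Write $e_{m(V)}=\rho z^o$, where $o=o(V)$. The basis element $\rho Z^j$ is a multiple of $\xi^{k_j}y^j$, with $k_j=[k_0-j\tau]_E$. Write $k_j=\beta_jE/p+s_j$ with $0\leq s_j<E/p$. Call the position $j$ \emph{lower} if $jP/p\leq s_0$, and \emph{upper} otherwise. Then $s_j=s_0-jP/p$ at lower positions, and $s_j=s_0-jP/p+E/p$ at upper ones.

Give the position $j$ the \emph{label} $\beta_j$ if it is lower, and $\beta_j+1$ if it is upper. The label is congruent to $\beta_0-ju$ mod $p$ and lies in $[0,p]$. So the labels are $p$ consecutive integers. Also $k_j+j$ has the parity of the label plus $s_0$. Thus the signs of $\eta$ alternate in the order of the labels. After we discard the position $0$, no three successive positions in that order have the same sign.

Suppose that $b_{j-j'}(\rho Z^j)\neq0$ with $j'<j$. By Lucas's theorem, $k_{j'}$ is obtained from $k_j$ by subtracting $[-(j-j')\tau]_E$ without borrowing. So $s_{j'}<s_j$ and $\beta_{j'}\leq\beta_j$. It follows that $j$ is upper, $j'$ is lower, and $j'$ has the smaller label.

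Call a set $X$ of $p-o$ non-zero positions \emph{closed} if the $\rho Z^j$ with $j\notin X$ span a $U$-stable subspace. We work modulo $\kappa\rho$. By \eqref{eq:S} and \eqref{eq:Sigma}, the space $U^{-1}(\rho z^o\kappa[z])$ is then $\eta$-stable. By \eqref{eq:mds}, it projects bijectively onto the coordinates in any closed set. Hence all closed sets contain the same number of positions of sign $+1$. By the previous paragraph, $X$ is closed in each of these cases:
\begin{enumerate}[label=\alph*)]
\item $X$ consists of the non-zero positions with the largest labels;
\item all positions outside $X$ are lower;
\item all positions in $X$ are upper.
\end{enumerate}

Let $l_0$ be the number of lower positions. If $l_0>o$, then b) shows that all non-zero lower positions have the same sign. By a), so do the $o-1\geq3$ non-zero positions with the smallest labels, which is impossible. If $l_0<o$, then c) shows that all upper positions have the same sign. By a), so do the $p-o\geq3$ non-zero positions with the largest labels, which is again impossible.

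So $l_0=o$, and $s_o\geq(E-P)/p$. By \eqref{eq:digits}, $[\lambda(V)]_{EQ}\geq pQs_o\geq(E-P)Q$. The lemma follows because $P\leq E/p$.
\end{proof}

By \eqref{eq:cong}, $\Delta\lambda(1)\equiv Q(1-P-uE)\pmod q$. So there are integers $j_1,j_2$ with
\begin{equation}\label{eq:j}
\frac{\lambda(1)}{pQ}=\frac{j_1+1/p}{\Delta},\qquad\frac{\lambda(1)}{EQ}=\frac{j_2-(P-1)/E}{\Delta}.
\end{equation}
A test value with $\|Vj_1/\Delta\|\geq4/p$ and $\|Vj_2/\Delta\|\geq1/p$ would have $4\leq o(V)\leq p-4$ and $\{\lambda(V)/(EQ)\}<1-1/p$. By Lemma \ref{lem:special}, there is none.

Let $n_1,n_2$ be the orders of $j_1,j_2$ in $\mathbb{Z}/\Delta\mathbb{Z}$, and suppose that both exceed $1$. If $n_1=n_2=2$, then $V=1$ is such a test value. Otherwise we count. If $j$ has order $n'$, the proportion of $V\in[0,\Delta)$ with $\|Vj/\Delta\|<\varepsilon$ is at most $\max(1/n',3\varepsilon)$. The multiples of $p$ have proportion $1/p$ if $Q>1$, and they already fail the first inequality if $Q=1$. For $p\geq29$ and $(n_1,n_2)\neq(2,2)$,
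$$\max\Big(\frac1{n_1},\frac{12}p\Big)+\max\Big(\frac1{n_2},\frac3p\Big)+\frac1p<1.$$
So such a test value exists again. We conclude that $\Delta$ divides $j_1$ or $j_2$.

If $\Delta\mid j_1$, then \eqref{eq:j} gives $\delta\lambda(1)\equiv1\pmod{pQ\delta}$. Then $\delta=1$ and $a\equiv-1\pmod{pQ}$, which we have excluded.

If $\Delta\mid j_2$, then \eqref{eq:j} gives $P-1=\delta s$ for an integer $s$ with $\lambda(1)\equiv-s\pmod{EQ}$. So $as\equiv1\pmod{EQ}$. Since $u\neq0$, \eqref{eq:cong} shows that $as\not\equiv1\pmod{pE}$. Hence $Q=1$ and $as>E>p\delta s$. Also $\delta\geq2$, since $\delta=Q=1$ is excluded. Now $0\leq a-p\delta<a-p$, and
$$\lambda(a-p)=p(s-1)+(p-1),\qquad\lambda(a-p\delta)=p(P-2)+(p-1).$$
As $s<P$ and $p\nmid s$, we have $s-1\preceq P-2$. This contradicts \eqref{eq:N}.

\subsection{The pure type}

Put $\partial=\partial_\xi^{(E/p)}$. We have $\partial^p=D^p=0$. We call $\partial^kD^j$, with $0\leq k,j<p$, a \textbf{monomial} of \textbf{weight} $k+j$. Let $B_d$ be the component of degree $dE$ of $R_0[\partial,D]$. By \eqref{eq:cong}, it has a $\kappa$-basis of $R_0$-multiples of the $p$ monomials with
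$$a(k+uj)\equiv d\pmod p.$$
For $d=0$ these are the $b_j$. Since $u\neq1$, the weights in $B_d$ are distinct mod $p$. Since $u\neq0$, they add up to $p(p-1)$. So exactly $(p+1)/2$ of them are less than $p$.

If $\rho$ is an $R_0$-multiple of $\xi^k$ with $0\leq k<E$, let $\beta(\rho)$ be the digit of $k$ at the place $E/p$. For a polynomial $g(z)$ of degree less than $p$,
$$D(\rho g)=\rho\varphi^{-1}g',\qquad\partial(\rho g)=\rho\,\xi^{-E/p}\big(\beta(\rho)g-u(1+z)g'\big),$$
as one checks on $g=Z^j$. Let $\omega$ be the largest weight occurring in a non-zero $h\in B_d$. The formulas give two facts; compare the calculation for $(\mathbb{Z}/p\mathbb{Z})^2$ in \cite[\S3.3]{BLP}.
\begin{enumerate}[label=(\Alph*)]
\item If $\omega\leq l\leq p-1$, then $h(\rho z^l)$ has order exactly $l-\omega$ in $z$.
\item If $\omega\geq p-1$, the coefficient of $z^0$ in $h(\rho z^{p-1})$ is, up to a unit, a polynomial in $\beta(\rho)$ of degree exactly $\omega-p+1$.
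\end{enumerate}
Indeed, for $\partial^kD^j$ the relevant leading coefficients are $(-u)^kl!/(l-\omega)!$ and $\binom{k}{\omega-p+1}(-u)^{p-1-j}(p-1)!$. Both are non-zero in $\kappa$. We now distinguish three ranges for $\delta$.

\subsubsection*{The case $\delta\leq\mu$}

Let $\mathcal{A}=\{h\in B_0\mid h\theta\in\Lambda(0)\}$. Its dimension $n_0$ is at least $2$. By \eqref{eq:R}, it is an algebra and it preserves every $\Lambda(k)$. By \eqref{eq:split}, it therefore preserves some $\rho z^o\kappa[z]$ with $0<o<p$. Applying (A) with $l=\max(o,\omega)$, we see that every non-scalar element of $\mathcal{A}$ involves a monomial of weight at least $p$. Hence $n_0\leq(p+1)/2$.

We have $U\mathcal{A}\theta^\circ=\rho_0z^{p-n_0}\kappa[z]$. By \eqref{eq:mds}, the monomials that occur as the lightest term of an element of $U\mathcal{A}$ are exactly the $n_0$ lightest monomials of $B_0$. The same holds for $\mathcal{A}$, because the lightest term of $U$ is $1$. All these monomials have weight less than $p$.

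Let $b=\partial^kD^j$ be the lightest monomial of $B_0$ other than $1$, and let $\omega\geq2$ be its weight. Let $s$ be maximal with $b^s\neq0$. As $\mathcal{A}$ is an algebra, $b^s$ is the lightest term of one of its elements, so $s\omega<p$. Reducing $((s+1)k,(s+1)j)$ mod $p$ gives a monomial of $B_0$ other than $1$, of weight at most $(s+1)\omega-p<\omega$. This is a contradiction.

\subsubsection*{The case $\mu<\delta\leq pa/9$}

Put $h_l=U_l/U\in B_0$, so that $h_l\theta=\rho_0z^{p-1-l}$. The element $h_l$ is $b_l$ plus terms of higher degree in $D$. If $j+l<p$, then $D^jh_l\theta$ is a non-zero multiple of $e_{a+ja-l\delta}$. So, for $0\leq k<Q$,
\begin{equation}\label{eq:member}
D^jh_l\theta\in\Lambda(k)\iff l\delta\leq(jQ+k+1)\mu.
\end{equation}

Suppose first that $u=2$. Then $b_1^2=0$, $S(b_1)=b_1$ and $S(b_2)=-b_2$. Thus $h_1=b_1+2b_2+\cdots$, and $S(h_1)$ equals $h_1-4h_2$ plus a combination of the $h_l$ with $l\geq3$. Since $\delta/\mu>1$, the interval $[\delta/\mu,2\delta/\mu)$ contains an integer $jQ+k+1$ prime to $p$. Here $p\nmid k+1$ and $j<2\delta/a\leq p-4$. By \eqref{eq:member}, $D^jh_1\theta\in\Lambda(k)$, while $D^jh_2\theta\notin\Lambda(k)+R$. This contradicts \eqref{eq:S}.

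Now let $u\geq3$, and put $m=\lceil\delta/\mu\rceil-1\geq1$. There is an integer $m'\in[m,2m-1]$ that adds to $m$ without carries. To see this, let $p^s\leq m<p^{s+1}$. Take $m'=p^s\lceil m/p^s\rceil$ if $3m<p^{s+1}$, take $m'=p^{s+1}$ if $2m>p^{s+1}$, and take $m'=p^{s+1}-1-m$ otherwise.

Write $m=jQ+k$ and $m'=j'Q+k'$ with $0\leq k,k'<Q$. Then $(m+m'+1)\mu<3\delta$, and so $j+j'<3\delta/a\leq p/3$. By \eqref{eq:member} and \eqref{eq:R}, $D^{j+j'}h_1^2\theta\in\Lambda(k+k')$. By \eqref{eq:member} again, $h_1^2$ does not involve $h_l$ for $3\leq l\leq p-1-j-j'$. Multiplying by $U^2$, we find $\gamma_0\in\kappa$ such that
\begin{equation}\label{eq:riccati}
U_1^2\quad\text{and}\quad\gamma_0UU_2\quad\text{agree up to degree $2\lfloor p/3\rfloor$ in $D$.}
\end{equation}
In degree $2$ this says that $b_1^2=\gamma_0b_2$. Recall that $b_s$ is a multiple of $\partial^{[-su]_p}D^s$.
\begin{itemize}
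\item If $u<p/2$, then $b_1^2=0$, so $\gamma_0=0$. Let $s=\lfloor p/u\rfloor$. The only non-zero product of two $b$'s in degree $2s$ is $b_s^2$. So the term of degree $2s$ in $U_1^2$ is $s^2b_s^2\neq0$.
\item If $p/2<u<p-1$, then $\gamma_0\neq0$. Let $s=\lceil p/(p-u)\rceil\leq(p+1)/2$. All products $b_lb_{s-l}$ with $0<l<s$ vanish. So in degree $s$, $U_1^2$ has the term $0$ and $UU_2$ has the term $\binom s2b_s\neq0$.
\item If $u=p-1$, then $b_s=b_1^s/s!^2$. So $\gamma_0=4$, and $U_1^2=b_1^2+b_1^3+\cdots$, while $4UU_2=b_1^2+\frac43b_1^3+\cdots$.
\end{itemize}
Each case contradicts \eqref{eq:riccati}.

\subsubsection*{The case $\delta>pa/9$}

\begin{lem}\label{lem:count}
Let $1\leq I<p$ and $2\leq J\leq p$ satisfy $I\delta\geq JE$. Let $d$ be the integer with
$$-JE\leq dE-(p-1)\delta+\mu<-(J-1)E.$$
Then at most $I$ monomials of $B_d$ have weight in $[p-I,p-2+J]$.
\end{lem}
\begin{proof}
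Otherwise some non-zero combination $h$ of them is such that $h\theta$ has order at least $I$ in $z$. By (A), the largest weight in $h$ is at least $p$. Since $dE-(p-1)\delta+I\delta\geq-\mu$, we have $h\theta\in\Lambda(0)$. So $h$ preserves $\Lambda(0)$.

For $0\leq s<J$, the elements $e_{a+sE}\in\Lambda(0)$ have the form $\rho z^{p-1}$, with distinct values of $\beta(\rho)$. The term in $z^0$ of $he_{a+sE}$ is a multiple of $e_m$ with $m=a+(s+d)E-(p-1)\delta<a-\mu$, so it vanishes. By (B), we obtain a non-zero polynomial of degree less than $J$ with $J$ roots.
\end{proof}

By \eqref{eq:cong}, $\nu=(a+\delta)/E$ is a positive integer congruent to $au$ mod $p$. We have $a<9\nu E/(p+9)$ and $\delta>3\nu E/4$.

If $\nu\geq2$, apply Lemma \ref{lem:count} with $I=p-2$ and $J=p$. It shows that two of the monomials $1,\partial,D$ belong to the same $B_d$. This is impossible, because $0,1,u$ are distinct mod $p$.

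So $\nu=1$. Put $s=[a]_p$, and note that $s\neq1$ because $su\equiv1\pmod p$. Put $i_0=\lfloor((p-1)a+\mu)/E\rfloor$. Then $i_0<9p/(p+9)$. So $i_0\leq8$, and $i_0\leq6$ if $p\leq31$. In either case $3i_0+10<p$.

We apply Lemma \ref{lem:count} with $I=J+1$, which is allowed for $J=2,3$. Then $d=p-1-J-i_0$, and the monomials $\partial^kD^j$ of $B_d$ are those with $sk+j\equiv d\pmod p$. The interval $[p-I,p-2+J]$ has $2J$ elements, and each residue mod $p$ is the weight of one monomial. So at least $J-1$ monomials have weight at most $J-2$ or at least $2p-J-1$. Writing the latter as $\partial^{p-k}D^{p-J-1+j}$, we see that there are at least $J-1$ solutions in total of the congruences mod $p$
\begin{equation}\label{eq:solutions}
sk\equiv i_0+j\quad(1\leq k\leq j\leq J),\qquad sk+j+1+J+i_0\equiv0\quad(k,j\geq0,\ k+j\leq J-2).
\end{equation}

For $J=2$, this gives $s\in\{i_0+1,i_0+2\}$ or $2s\equiv i_0+2$. For $J=3$, it says that two of the following hold mod $p$:
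$$s-i_0\in\{1,2,3\},\qquad2s-i_0\in\{2,3\},\qquad3s-i_0\equiv3,\qquad s+i_0+4\equiv0.$$
Suppose that $s\notin\{i_0+1,i_0+2\}$, so that $2s\equiv i_0+2$. The first, third and fourth conditions then give $i_0+4\equiv0$, $s\equiv1$ and $3i_0+10\equiv0$ respectively, and all are false. So $s\in\{i_0+1,i_0+2\}$. The congruences are then equalities, and a second one holds only for $s=2$, $i_0=1$.

In that last case $a<2E/(p-1)$, so $5\delta\geq4E$ and we may take $J=4$. But \eqref{eq:solutions} then has only two solutions, namely $(k,j)=(1,1)$ and $(2,3)$ in the first family. This contradiction completes the proof of Proposition \ref{pro:key}. \qed

\section{The exceptional residues}\label{sec:exceptional}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $L/K$ is semistable, the theorem follows from Proposition \ref{pro:scaffold} and Lemma \ref{lem:generator}. Suppose that it is not. Then Sections \ref{sec:first} and \ref{sec:defect} apply, and \eqref{eq:N} holds by Corollary \ref{coro:N}. We must show that $a$ is exceptional.

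First, $a\neq q-1$; compare \cite{Bo1}. Otherwise $\OO_L$ is self-dual for $\tr$, so the kernels of $\A$ lie in $\OO_L\otimes\OO_L$. For a uniformizer $\pi$ of $L$, the kernel $\iota^{-1}(\pi)$ then lies in the maximal ideal of $\OO_L\otimes\OO_L$ and has leading form $\pi_1+\gamma\pi_2$ with $\gamma\in\kappa$. Its value at the identity of $N$ lies in $K$, so $\gamma=-1$. As $1\equiv-a\pmod q$, this makes $L/K$ semistable.

So $a+1=bp^r$ with $p\nmid b$ and $r<n$. Proposition \ref{pro:key} and \eqref{eq:cong} give
$$pQ\leq p^r,\qquad a(P-1)\equiv1\pmod E.$$
Suppose that $b>1$. Write $q=ka+V'$ with $0<V'<a$, so that $\lambda(V')=k$ and $V'\equiv k\pmod{p^r}$. Put $V=p^r-1$. Then $\lambda(V)\equiv-1\pmod{p^r}$. If $k<p^r$, then $k\preceq\lambda(V)$, and \eqref{eq:N} forces $V'\leq V$. Then $V'=k$ and $q=kbp^r$, which is impossible. Hence
\begin{equation}\label{eq:b}
b>1\quad\Longrightarrow\quad k\geq p^r\ \text{ and }\ ap^r<q.
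\end{equation}

If $P=0$, then $E\leq p^r$, so $p^{2r}\geq pEQ=q$. By \eqref{eq:b} we must have $b=1$, and $a$ is exceptional.

It remains to exclude $P\neq0$. In that case $(a+1)(P-1)\equiv P\pmod E$ and $pP\mid E$. So $p^r=P$ and $b(P-1)\equiv1\pmod{E/P}$. In particular $b\equiv-1\pmod p$, so $b>1$. Also $a\equiv-(1+P+P^2+\cdots)\pmod E$, so $a>E/2$. By \eqref{eq:b}, $PE/2<q=pQE\leq PE$. Thus $q=PE$ and $P\leq k<2P$.

Now $\lambda(V)\equiv(P-1)(1-P)\equiv2P-1\pmod{pP}$, so again $k\preceq\lambda(V)$. By \eqref{eq:N}, $V'=k-P$, which gives $kb=E+1$. Then $k\equiv P-1\pmod{E/P}$, since both are inverse to $b$. As $1\leq k-(P-1)\leq P$, it follows that $E/P$ divides $P$. So $b\equiv-1\pmod{E/P}$, and $b\leq(E+1)/P$ gives $b=E/P-1$. Hence $p-1$ divides $b$ and therefore $E+1$. This is false, because $E+1\equiv2\pmod{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Put $P=p^r$ and $P'=p^{n-r}$, so that $P'\mid P$. Choose $\alpha,\beta\in K^\times$ with $v_K(\alpha)\gg v_K(\beta)\gg0$. Let $L=K(\varpi,y)$, where
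$$\varpi^{P'}-\alpha^{P'-1}\varpi=\pi,\qquad y^P-\beta^{P-1}y=\pi^{-P/P'}(1+\varpi).$$
Then $(y\varpi-1)^P$ equals $\varpi$ plus terms of higher valuation. So $L/K$ is totally ramified of degree $q$, with uniformizer $z=y\varpi-1$. By Hensel's lemma, every conjugate of $(\varpi,y)$ is a translate of it by an element of $K^2$. So $L/K$ is elementary abelian. The elements $\varpi^iy^j$ with $i<P'$ and $j<P$ form a basis of $L$. By Taylor's formula and a count of dimensions, the corresponding operators $\partial_\varpi^{(i)}\partial_y^{(j)}$ form a basis of $H$.

We have
$$\OO_L=\bigoplus_{j<P}\OO_{K(\varpi)}(y\varpi)^j=\bigoplus_{i,j}\pi^{\lceil(j-i)/P'\rceil}\OO_K\,\varpi^iy^j.$$
Hence $\OO_L=\mathfrak{B}\cdot\pi^{P/P'-1}\varpi^{P'-1}y^{P-1}$, where
$$\mathfrak{B}=\bigoplus_{i,j}\pi^{\lceil(i-j)/P'\rceil}\OO_K\,\partial_\varpi^{(i)}\partial_y^{(j)}.$$
The ceiling function is subadditive, so $\mathfrak{B}$ is a ring. Thus $\mathfrak{B}=\A$ and $\OO_L$ is free.

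The trace is a multiple of the coefficient of $\varpi^{P'-1}y^{P-1}$. Among the basis elements $z^j\varpi^i$ of $\OO_L$, only $z^{P-1}$ has a trace that generates $\Tr(\OO_L)$. So $a=P-1$ by \eqref{eq:trace}.

Finally, $(y_1-y_2)-\pi^{-1}(\varpi_1-\varpi_2)^{P'-1}$ lies in $F_n$. Its leading form is
$$\pi^{-1}\big(\varpi_1^{P'-1}-\varpi_2^{P'-1}-(\varpi_1-\varpi_2)^{P'-1}\big),$$
which is non-zero and is killed by the graded form of $\iota$. So $L/K$ is not semistable.
\end{proof}

\section{Sufficiency of the digit condition}\label{sec:suff}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
A periodic $a$ has a non-zero digit at every multiple of its period below $n$, so $a\geq p^{n/2}$. This justifies the remark in the statement. Necessity is Theorem \ref{thm:main}.

Conversely, suppose that $L/K$ is semistable and that \eqref{eq:N} holds. Write $v=v_n$, and let $t$ be as in Definition \ref{def:ss}. As functions on $N\times N$, the elements $t_{12},t_{23},t_{13}$ are $t(\eta),t(\eta'),t(\eta\eta')$. So
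$$t_{13}=t_{12}+t_{23}+g,$$
where $g$ is a symmetric polynomial over $K$ in $t_{12},t_{23}$, of degree less than $q$ in each. Put $\mathfrak{d}=v(g)+a>0$. The leading form of $g$ is a symmetric $2$-cocycle. If it is a coboundary, we can increase $\mathfrak{d}$ by replacing $t$ with $t-f(t)$ for a suitable polynomial $f$. By Proposition \ref{pro:H2}, we may thus assume that either $\mathfrak{d}\geq a$, or $\mathfrak{d}<a$ and $\mathfrak{d}\equiv a-p^ia\pmod q$ for some $1\leq i\leq n$.

In the second case $i<n$ and $\lambda(\mathfrak{d})=p^i-1\preceq\lambda(\mathfrak{d}-p^i)$. By \eqref{eq:N}, $\mathfrak{d}<p^i$. Then $a\equiv\mathfrak{d}+p^ia\pmod q$ says that $a$ is periodic. So $\mathfrak{d}\geq a$.

By \eqref{eq:Psi}, the coefficient of $\Psi^{(j)}$ in $\Psi^{(k)}\Psi^{(k')}$ is the coefficient of $(-t_{12})^k(-t_{23})^{k'}$ in $(-t_{13})^j$. Say that $h\in H$ has shift $v(h\theta)-a$. The $\Psi^{(k)}$ have the shifts $ka$, which are distinct mod $q$. It follows that $\Psi^{(k)}\Psi^{(k')}$ equals $\binom{k+k'}{k}\Psi^{(k+k')}$ plus terms of shift at least $(k+k')a+\mathfrak{d}$. The main term is absent if $k+k'\geq q$.

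The lattice $\mathfrak{B}=\{h\in H\mid h\theta\in\OO_L\}$ is spanned by the $K$-multiples of the $\Psi^{(k)}$ of shift at least $-a$. Take two of them, with indices $k,k'$ and shifts $s,s'$. The error terms in their product have shift at least $s+s'+a\geq-a$. The main term lies in $\mathfrak{B}$ if $s+s'\geq-a$. If $s+s'<-a$, apply \eqref{eq:N} to $V=s'+a$ and $V'=-s$. Since $\lambda(V')=k$ and $\lambda(V)=q-1-k'$, the addition of $k$ and $k'$ has a carry. So the main term is absent or has a coefficient divisible by $p$, and it lies in $\mathfrak{B}$ because $v(p)\geq q>a$.

Thus $\mathfrak{B}$ is a ring and $\OO_L=\mathfrak{B}\theta$. Hence $\mathfrak{B}=\A$ and $\OO_L$ is free.
\end{proof}

\end{document}
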